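# A short proof of the scaling limit and aging theorems for the REM-like trap model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Mathieu proved that the trap model on the complete graph converges to a K-process, and that this process almost surely ages at small times according to the generalized arcsine law. We give short proofs of both theorems from the definitions. The scaling limit comes from one application of dominated convergence. Aging comes from a comparison inequality that holds at finite times, and which also gives a rate of convergence. We use no Laplace transform, Tauberian theorem, stable process or limit theorem for subordinators.

## 1. The theorems

Give $\bar{\mathbb N}=\{1,2,\dots,\infty\}$ the metric $d(x,y)=|1/x-1/y|$. Let $D$ be the space of càdlàg paths $[0,\infty)\to\bar{\mathbb N}$ with the Skorokhod $J_1$ topology.

**The trap model.** Let $0<\alpha<1$, and let $\tau>0$ be a random variable with tail $\bar F(t)=\mathbb P(\tau>t)=L(t)t^{-\alpha}$, where $L$ is slowly varying at infinity. Put
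$$Q(v)=\inf\{t\ge0:\bar F(t)\le 1/v\},\qquad v>1 .$$
For $n\ge2$, take $n$ independent copies of $\tau$, divide them by $Q(n)$, and rank them as $\gamma_n(1)\ge\dots\ge\gamma_n(n)$. Set $\gamma_n(x)=0$ for $x>n$.

The rescaled trap model $Y_n$ waits at $x$ for an exponential time of mean $\gamma_n(x)$. It then jumps to a uniform site of $\{1,\dots,n\}$, possibly $x$ itself. Its initial state is independent of $\gamma_n$ (but see the remark in Section 3).

**The limiting depths.** Let $S_1<S_2<\cdots$ be the points of a rate one Poisson process on $(0,\infty)$, and put $\gamma(x)=S_x^{-1/\alpha}$. These are the ranked points of a Poisson process of intensity $\alpha w^{-1-\alpha}dw$, as in [FM].

**The K-process.** Let $\mathcal P$ be a Poisson process of points $(\sigma,x,T)\in(0,\infty)\times\mathbb N\times(0,\infty)$ with intensity $d\sigma\otimes\text{counting}\otimes e^{-T}dT$. We call $x$ the label of the point and $T$ its mark.

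Let $w:\mathbb N\to[0,\infty)$ be summable and not identically zero, and set $w(\infty)=0$. Given $y\in\bar{\mathbb N}$, add an initial point $(0,y,T_0)$, where $T_0$ is an independent exponential variable of mean one. Define the clock
$$G(u)=\sum_{(\sigma,x,T):\ \sigma<u}w(x)T .$$
The *sojourn* of the point $(\sigma,x,T)$ is the interval $[G(\sigma),\,G(\sigma)+w(x)T)$. The path $X^{w,y}$ equals $x$ on this interval, and equals $\infty$ outside all sojourns. When $w>0$ on $\mathbb N$, this is the K$(w,0)$-process started at $y$, as defined in [FM, Definition 3.1].

**Theorem A (scaling limit).** *Suppose that $Y_n(0)$ converges in law to a random element $y$ of $\bar{\mathbb N}$. Take $y$ independent of $\gamma,\mathcal P,T_0$. Then*
$$(Y_n,\gamma_n)\Rightarrow (X^{\gamma,y},\gamma)\quad\text{in } D\times\ell^1 .$$

For $t,s,\theta>0$, let
$$\Pi_w(t,s)=\mathbb P\big(X^{w,\infty}\text{ is constant on }[t,t+s]\big),$$
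$$\Lambda(\theta)=\frac{\sin\pi\alpha}{\pi}\int_{\theta/(1+\theta)}^1q^{-\alpha}(1-q)^{\alpha-1}\,dq .$$

**Theorem B (aging).** *For almost every $\gamma$,*
$$\lim_{t\downarrow0}\Pi_\gamma(t,\theta t)=\Lambda(\theta)\quad\text{for all }\theta>0 .$$
*More precisely, for every $0<\beta<\alpha/2$,*
$$\Pi_\gamma(t,s)=\Lambda(s/t)\,\big(1+O((t+s)^\beta)\big)\quad\text{as }t+s\to0, \tag{1}$$
*uniformly in $s/t\in(0,\infty)$. The implied constant depends on $\gamma$ and $\beta$.*

These contain the two main results of [FM], Theorems 5.2 and 5.8 of the preprint (5.2 and 5.11 in the journal). There the depths converge in the vague topology, which is weaker than that of $\ell^1$, and no rate is given. The separate characterization of K-processes in [FM, Section 4] is neither used nor reproved here.

### Earlier proofs

The function $\Lambda$ was found by Bouchaud and Dean [BD] in a different time regime, which was treated rigorously by Bovier and Faggionato [BF]. For the regime considered here, I know of three approaches.

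1. Fontes and Mathieu [FM] prove the scaling limit using a coupling of the depths with a stable subordinator, imported from Fontes, Isopi and Newman [FIN, Proposition 3.1]. For aging, they separate first visits from repeated visits and apply a Tauberian theorem to hitting times. They then need several laws of large numbers, upgraded to almost sure statements by large deviation estimates.

2. Gayrard [G], following the scheme of Ben Arous and Černý [BC], proves convergence of the clock to a subordinator and applies the Dynkin–Lamperti theorem. Quoting that theorem is the shortest earlier route to aging that I know. The analytic work then lies in the quoted theorem, whose standard proof uses Laplace transforms and Tauberian theory [B, Section III.3].

3. Bezerra, Fontes, Gava, Gayrard and Mathieu [BFGGM] obtain a scaling limit and aging for the depth of the occupied trap. They combine a continuity lemma with convergence of Laplace exponents and a functional limit theorem for subordinators. Their scaling limit also relies on the coupling and estimates of [FIN].

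The papers [G] and [BFGGM] also cover asymmetric models, which we do not consider.

### What is new

The main new step is Proposition 2. It bounds $\Pi_w(t,s)/\Lambda(s/t)$ above and below at finite times, using a change of variables and Tonelli's theorem. It replaces the Dynkin–Lamperti theorem, proof included, and it yields (1). I have not found this inequality or the estimate (1) in the literature. Sera [S] obtains error terms in the Dynkin–Lamperti theorem by Fourier inversion, under assumptions on the complex Laplace exponent.

For Theorem A, the simplification is that a single summable bound on the ranked depths makes all the sojourn endpoints converge almost surely. This removes both the input from [FIN] and the limit theory for subordinators. The ingredients here are known. The representation of order statistics is that of LePage, Woodroofe and Zinn [LWZ], also used for trap models in [G]. Matching the sojourns in deep traps is the idea of [FM].

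### Standard facts used

Besides the strong law of large numbers, we use the following.

* The order statistics of $n$ independent uniform variables on $(0,1)$ have the law of $(S_x/S_{n+1})_{x\le n}$.
* Mecke's formula [LP, Chapter 4]: if $\mathcal P$ is a Poisson process of intensity $\mu$ and $f\ge0$, then $\mathbb E\sum_{e\in\mathcal P}f(e,\mathcal P\setminus\{e\})=\int\mathbb E f(e,\mathcal P)\,\mu(de)$.
* Euler's integral: $\int_0^\infty z^{\alpha-1}(1+z)^{-1}dz=\pi/\sin\pi\alpha$.
* The description of $J_1$ convergence [EK, Proposition 3.5.3]: $f_n\to f$ if, for all $h,\varepsilon>0$ and all large $n$, some increasing homeomorphism $\lambda$ of $[0,\infty)$ satisfies $|\lambda(t)-t|\le\varepsilon$ and $d(f_n(\lambda(t)),f(t))\le\varepsilon$ on $[0,h]$.

The law of the iterated logarithm is used only for the rate (1).

## 2. Three observations on the construction

The path properties below hold almost surely.

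**(a) The sojourns cover Lebesgue-almost every time.** The clock $G(u)$ has finite mean and tends to infinity with $u$. The sojourns with $\sigma<u$ are disjoint, lie in $[0,G(u))$, and have total length $G(u)$.

**(b) Finitely many weights give the trap model.** Suppose that $w$ is positive exactly on $\{1,\dots,n\}$ and that $y\le n$. Points with label greater than $n$ have empty sojourns. The other points of $\mathcal P$, listed in order of $\sigma$, have independent uniform labels and independent exponential marks. So $X^{w,y}$ is the trap model with depths $w$, started at $y$.

**(c) Positive weights give separated sojourns.** Suppose that $w>0$ on $\mathbb N$, and fix $m$. The sojourns $[a_k,b_k)$ with label at most $m$, listed in order, satisfy
$$0\le a_1<b_1<a_2<b_2<\cdots\to\infty,\qquad a_1=0\iff y\le m. \tag{2}$$
The gaps have positive length because the values of $\sigma$ carrying labels greater than $m$ are dense.

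Outside these intervals the path is within $1/m$ of $\infty$. Thus $X^{w,y}$ is a uniform limit of right-continuous step functions, and so it is càdlàg.

## 3. Proof of Theorem A

If $V$ is uniform on $(0,1)$, then $Q(1/V)$ has the law of $\tau$. Since $Q$ is nondecreasing, $\gamma_n$ has the same law as
$$w_n(x)=\frac{Q(S_{n+1}/S_x)}{Q(n)}\quad(x\le n),\qquad w_n(x)=0\quad(x>n).$$

**Lemma 1.** *Fix $1<p<1/\alpha$. Almost surely, $w_n(x)\to\gamma(x)$ for every $x$, and there is a finite random $C$ such that $w_n(x)\le Cx^{-p}$ for all $n$ and $x$.*

*Proof.* For $0<\varepsilon<1$ we have $\bar F(Q(v))\le1/v<\bar F((1-\varepsilon)Q(v))$. Regular variation of $\bar F$ therefore gives $v\bar F(cQ(v))\to c^{-\alpha}$ as $v\to\infty$, for every $c>0$. Taking $c$ on either side of $z^{1/\alpha}$, we obtain the familiar relation
$$Q(v')/Q(v)\to z^{1/\alpha}\quad\text{when } v\to\infty,\ v'/v\to z\in(0,\infty). \tag{3}$$
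Since $S_{n+1}/n\to1$, this gives $w_n(x)\to S_x^{-1/\alpha}$.

By (3), there is $v_0>1$ such that $Q(2v)\ge2^pQ(v)$ for $v\ge v_0$. By the strong law, there is a random $\kappa\ge v_0$ such that $S_{n+1}/S_x\le\kappa n/x$ for all $n,x$. For $x\le n$, doubling the argument $\lfloor\log_2x\rfloor$ times gives $Q(\kappa n)\ge(x/2)^pQ(\kappa n/x)$. Hence
$$w_n(x)\le (2/x)^p\,\frac{Q(\kappa n)}{Q(n)},$$
and the last ratio is bounded in $n$ by (3). ∎

Realize the initial states as variables $y_n\le n$ with $y_n\to y$ almost surely, independently of $(S_x),\mathcal P,T_0$. Build
$$X_n=X^{w_n,y_n}\qquad\text{and}\qquad X=X^{\gamma,y}$$
from the same $\mathcal P$ and $T_0$, and call their clocks $G_n$ and $G$. By (b), $(X_n,w_n)$ has the law of $(Y_n,\gamma_n)$. By Lemma 1, $w_n\to\gamma$ in $\ell^1$. It remains to show that $X_n\to X$ in $D$ almost surely.

First, $w_n(y_n)\to\gamma(y)$. Indeed, if $y$ is finite then eventually $y_n=y$, and otherwise $w_n(y_n)\le Cy_n^{-p}\to0$. Next, the sum $\sum_{(\sigma,x,T)\in\mathcal P,\ \sigma<u}x^{-p}T$ has mean $u\sum_xx^{-p}$, so it is almost surely finite for all $u$. Dominated convergence now gives
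$$G_n(u)\to G(u)\quad\text{for all }u\ge0 .$$

Fix $m$ and a time horizon $h$. For large $n$, either $y_n=y\le m$ or both exceed $m$, so the two constructions have the same points with label at most $m$. Write $[a_k^n,b_k^n)$ and $[a_k,b_k)$ for their sojourns in $X_n$ and $X$. We have shown that $a_k^n\to a_k$ and $b_k^n\to b_k$. Also, $a_1^n=0$ if $a_1=0$.

Choose $J$ with $b_J>h$. Let $\lambda_n$ be the piecewise linear map that fixes $0$, sends $a_k$ to $a_k^n$ and $b_k$ to $b_k^n$ for $k\le J$, and has slope one after $b_J$. By (2), it is an increasing homeomorphism for large $n$, and it tends uniformly to the identity.

For $t\le h$, the values $X_n(\lambda_n(t))$ and $X(t)$ are either equal or both greater than $m$. Their distance is thus at most $1/m$. Since $m$ and $h$ are arbitrary, $X_n\to X$ in $D$. ∎

*Remark.* Independence of the initial state can be replaced by the necessary condition $(Y_n(0),\gamma_n)\Rightarrow(y,\gamma)$. Realize this convergence almost surely in $\bar{\mathbb N}\times\ell^1$ and condition on these variables. Every subsequence of the depths then has a further subsequence with a summable majorant, and the proof applies along it.

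## 4. Proof of Theorem B

The idea is that shifting the function $u^{-\alpha}$ is the same as convolving it with a *positive* kernel. Positivity lets us transfer this identity, as a pair of inequalities, to any function comparable to $u^{-\alpha}$.

**Proposition 2.** *Let $w>0$ be summable, and put $H(u)=\sum_xe^{-u/w(x)}$. Let $t,s>0$ and $0<A\le B<\infty$. If*
$$A\le u^\alpha H(u)\le B\quad\text{for }0<u\le t+s,$$
*then*
$$\frac AB\,\Lambda(s/t)\ \le\ \Pi_w(t,s)\ \le\ \frac BA\,\Lambda(s/t).$$

*Proof.* By (a), the path cannot equal $\infty$ throughout an interval of positive length. By (c), distinct sojourns do not touch. So $\Pi_w(t,s)$ is the probability that $[t,t+s]$ lies in a single sojourn. Use this description to define $\Pi_w(t,0)$ as well. By (a) and Fubini's theorem,
$$\Pi_w(t,0)=1\quad\text{for almost every }t. \tag{4}$$

Let $U(dr)=\int_0^\infty\mathbb P(G(\sigma)\in dr)\,d\sigma$. At most one sojourn contains $[t,t+s]$, so Mecke's formula gives, for all $t,s\ge0$,
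$$\Pi_w(t,s)=\mathbb E\sum_{(\sigma,x,T)\in\mathcal P}\mathbf 1\{G(\sigma)\le t,\ w(x)T>t+s-G(\sigma)\}
=\int_{[0,t]}H(t-r+s)\,U(dr). \tag{5}$$
This is the classical first-passage computation; compare [B, Proposition III.2]. Since $H(0)=\infty$, the case $s=0$ shows that $U$ has no atoms.

For $s>0$, define
$$k(v)=\frac{\sin\pi\alpha}{\pi}\,\frac{s^{1-\alpha}v^{\alpha-1}}{s+v},\qquad v>0 .$$
Then, for every $a>0$,
$$\int_0^a(a-v)^{-\alpha}k(v)\,dv=(a+s)^{-\alpha}. \tag{6}$$
This is Euler's integral. Indeed, $z=\dfrac{v(a+s)}{s(a-v)}$ maps $(0,a)$ onto $(0,\infty)$, and
$$\frac{z^{\alpha-1}}{1+z}\,dz=(a+s)^\alpha(a-v)^{-\alpha}\,\frac{s^{1-\alpha}v^{\alpha-1}}{s+v}\,dv .$$

By (6) and the hypothesis, for $0<a\le t$,
$$\frac AB\int_0^aH(a-v)k(v)\,dv\ \le\ H(a+s)\ \le\ \frac BA\int_0^aH(a-v)k(v)\,dv .$$
Put $a=t-r$ and integrate against $U(dr)$ over $[0,t)$. By (5), the middle term becomes $\Pi_w(t,s)$. By Tonelli's theorem, (5) and (4), the integral on each side becomes
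$$\int_0^t\Pi_w(t-v,0)\,k(v)\,dv=\int_0^tk(v)\,dv=\Lambda(s/t).$$
The last equality is the substitution $q=s/(s+v)$. ∎

*Proof of Theorem B.* Take $w=\gamma$, and let $M(v)=\#\{x:S_x\le v\}$. Since
$$e^{-u/\gamma(x)}=\int_0^\infty e^{-z}\,\mathbf 1\{S_x\le(z/u)^\alpha\}\,dz,$$
we have
$$u^\alpha H(u)=\int_0^\infty e^{-z}\,u^\alpha M\big((z/u)^\alpha\big)\,dz. \tag{7}$$
Almost surely, $M(v)/v$ is bounded on $(0,\infty)$ and tends to $1$ as $v\to\infty$. By dominated convergence, $u^\alpha H(u)\to\Gamma(1+\alpha)$ as $u\downarrow0$. So Proposition 2 applies with $B/A\to1$ as $t+s\to0$. This proves the limit for all $\theta$ on a single event of probability one.

For the rate, put $\rho=1-\beta/\alpha\in(1/2,1)$. By the law of the iterated logarithm, there is a finite random $C$ with $|M(v)-v|\le Cv^\rho$ for all $v>0$. Then (7) gives
$$|u^\alpha H(u)-\Gamma(1+\alpha)|\le C\,\Gamma(1+\alpha\rho)\,u^\beta ,$$
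and Proposition 2 gives (1). ∎

## 5. Consequences

Theorems A and B are now proved. For completeness, we also recover the two consequences drawn from them in [FM]: aging for the trap model itself, and aging for other correlation functions.

**Lemma 3.** *If $w>0$ is summable and $t>0$, then almost surely $t$ is interior to a sojourn of $X^{w,\infty}$.*

*Proof.* Let $Z$ be the set of times interior to no sojourn. It is Lebesgue-null by (a). Fix $x$, let $T$ be the mark of the first point with label $x$, and let $a$ be the start of its sojourn. Replacing $T$ by $0$ turns $Z$ into a null set $Z'$ that is independent of $T$.

The event $\{a<t,\ t\in Z\}$ implies $t-w(x)T\in Z'$, so it has probability zero. By (a), almost surely $a<t$ for some $x$. ∎

**Corollary 4.** *If $Y_n(0)\to\infty$ in probability, for instance if it is uniform, then*
$$\lim_{t\downarrow0}\lim_{n\to\infty}\mathbb P\big(Y_n\text{ is constant on }[t,t+\theta t]\big)=\Lambda(\theta).$$

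*Proof.* Use the coupling of Section 3, in which all sojourn endpoints converge. By Lemma 3, both $t$ and $t+\theta t$ are interior to sojourns of $X$. If they lie in the same sojourn, then $X_n$ is eventually constant on the interval. If not, a sojourn with a label other than $X(t)$ lies between them, and $X_n$ is eventually nonconstant.

The inner limit is therefore $\mathbb E\,\Pi_\gamma(t,\theta t)$. Apply Theorem B and bounded convergence. ∎

Now fix $\theta>0$, and let $\Phi$ be a measurable functional of a path $\zeta$ on $[1,1+\theta]$. Following [FM], assume:

* $\Phi(\zeta)=\psi_1$ whenever $\zeta$ is constant with a finite value.
* If $\zeta$ starts at a finite $x$, first leaves it at time $1+r$ with $0<r<\theta$, and then follows the path $\eta$, then $\Phi(\zeta)=\Xi(x,r,\eta)$. The function $\Xi$ is bounded and takes the same value for all finite $x$ not visited by $\eta$.
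* As $\sup_u d(\eta(u),\infty)\to0$, we have $\Xi(1,r,\eta)\to\psi_2(r)$ uniformly in $r$, where $\psi_2$ is continuous on $(0,\theta)$.

An example is $\Phi(\zeta)=\mathbf 1\{\zeta(1)=\zeta(1+\theta)\}$, with $\psi_1=1$ and $\psi_2=0$.

**Corollary 5.** *For almost every $\gamma$,*
$$\lim_{t\downarrow0}\mathbb E\big[\Phi(X^{\gamma,\infty}(t\,\cdot))\mid\gamma\big]=\psi_1\Lambda(\theta)-\int_0^\theta\psi_2(r)\Lambda'(r)\,dr .$$

Under the differentiability assumptions of [FM], integration by parts gives the form stated there.

*Proof.* Fix $\gamma$ as in Theorem B, and write $X=X^{\gamma,\infty}$. Let the sojourn containing $t$ end at time $t(1+R_t)$. By Lemma 3, almost surely $R_t$ is defined and differs from $\theta$. By Theorem B, $R_t$ converges in law to a variable with density $-\Lambda'$.

Put $f=\psi_2$ on $(0,\theta)$ and $f=\psi_1$ on $[\theta,\infty)$. Then $\mathbb Ef(R_t)$ tends to the claimed limit. By boundedness, it suffices to show that $\Phi(X(t\,\cdot))-f(R_t)\to0$ in probability.

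By right-continuity at $0$, we have $\sup_{u\le(1+\theta)t}d(X(u),\infty)\to0$. Given the assumptions on $\Phi$, it only remains to exclude a return to $X(t)$ by time $(1+\theta)t$.

Fix $\delta>0$, and let $(\sigma,x,T)$ be the point whose sojourn contains $t$. If $G(\delta)>(1+\theta)t$, a return requires another point with label $x$ and first coordinate in $(\sigma,\sigma+\delta]$. By Mecke's formula, such a point exists with probability $(1-e^{-\delta})\Pi_\gamma(t,0)\le\delta$. So the probability of a return is at most
$$\delta+\mathbb P\big(G(\delta)\le(1+\theta)t\big).$$
Let $t\downarrow0$ and then $\delta\downarrow0$. ∎
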